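# The Havet–Yu Conjecture on $(p,1)$-Total Labeling for Large Maximum Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(p,1)$-total labeling assigns integers to the vertices and edges of a graph so that adjacent vertices differ, adjacent edges differ, and each vertex differs by at least $p$ from each of its edges. Havet and Yu conjectured that the labels $0,1,\dots,\Delta+2p-1$ suffice for every graph of maximum degree $\Delta$. The case $p=1$ is the Total Coloring Conjecture, which was recently proved for large $\Delta$.

We prove the conjecture for every $p\ge2$ and every $\Delta\ge p^{C_0}$, where $C_0$ is an absolute constant. There is no condition on the number of vertices, and the bound is attained by complete graphs.

## 1 Introduction

A total coloring colors the vertices and edges of a graph so that adjacent or incident elements receive different colors. Behzad and Vizing conjectured in the 1960s that $\Delta+2$ colors always suffice. In channel assignment, nearby elements often need channels that are well separated, and this leads to a more demanding problem.

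**Total Labeling.** A *$(p,1)$-total labeling* is a total coloring by integers in which every vertex differs by at least $p$ from every incident edge. Let $\lambda_p^T(G)$ be the least $t$ for which $G$ has such a labeling from $\{0,\dots,t\}$. For $p=2$ this is the $L(2,1)$-labeling number of the subdivision of $G$, first studied by Whittlesey, Georges and Mauro [WGM95]. Havet and Yu [HY08] introduced the general problem and conjectured that
$$\lambda_p^T(G)\le\Delta+2p-1 .$$
They showed that equality holds for complete graphs that are large in terms of $p$.

A typical vertex label excludes $2p-1$ labels from the incident edges. The conjecture therefore leaves a vertex of degree $\Delta$ with one spare label, however large $p$ is.

> *Is one spare label per vertex enough?*

**Our Results.** We show that it is, once $\Delta$ exceeds a fixed power of $p$.

**Theorem 1.** *There is a constant $C_0$ such that, for all integers $p\ge2$ and $\Delta\ge p^{C_0}$, every finite simple graph $G$ of maximum degree at most $\Delta$ satisfies $\lambda_p^T(G)\le\Delta+2p-1$. The labeling can be chosen so that the separation holds even modulo $\Delta+2p$.*

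In particular, $\lambda_2^T(G)\le\Delta+3$ for all large $\Delta$. The case $p=1$ was recently settled for large $\Delta$ in [TCM26]. Our proof neither uses nor covers that case. Together, the two results establish the conjecture for each fixed $p$ and all sufficiently large $\Delta$. We do not address the range $\Delta<p^{C_0}$.

### 1.1 Further Background

Molloy and Reed [MR98] proved the bound $\Delta+10^{26}$ for total coloring. For general $p$, one has $\lambda_p^T\le2\Delta+p-1$ [HY08]. If the vertices are labeled first, each edge loses at most $4p-2$ labels. Near-optimal list edge coloring [MR00] then gives $\lambda_p^T\le\Delta+4p+O(\sqrt\Delta\log^4\Delta)$. The exact bound was known for special classes, such as planar graphs of large girth and large maximum degree [BMR07]. To our knowledge, it was not known for all graphs of large degree for any $p\ge2$.

### 1.2 The Challenges and Our Technical Contributions

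Labeling a vertex evicts $2p-1$ colors from its edges. Each eviction leaves a *hole*, that is, a missing color at a neighbor. A vertex can keep only one hole, so most holes must cancel in pairs along alternating paths. Parity obstructs this in nearly isolated vertex sets, and imbalance obstructs it in nearly bipartite ones.

1. **Balanced labels.** We use a maximum cut and residue classes modulo $2p-1$ to give both sides of each nearly bipartite set almost the same holes. This is where $p\ge2$ is needed.
2. **Routing.** We show that parity and imbalance are the only obstructions, and that their cost is less than the available room.
3. **A reservoir with almost no spare colors.** The alternating paths borrow uncolored edges. We choose these edges so that they can be colored afterwards, provided that a small fraction of the vertices keep their spare label.

Several ingredients are borrowed. Slack generation, the control of color coverage around near-cliques, and color swaps inside them come from Molloy and Reed [MR98, MR14]. From Flin, Halldórsson, Jakob and Maus [FHJM26] we take the use of persistent slack to maintain color coverage, and the scheme of subsampling candidates, pruning conflicts and applying Hall's theorem. The Kempe argument in Lemma 6.1 is known from maximum edge-colorable subgraphs; see [KK14]. Finishing an edge coloring on a bipartite remainder follows [PR97, FJ20]. Other sources are credited where they are used.

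### 1.3 Organization of the Paper

Section 2 gives an overview and Section 3 collects the tools. Section 4 derives Theorem 1 from three lemmas. The lemma on sparse vertices is proved in Sections 5–8, the lemma on near-cliques in Section 9, and the reservoir lemma in Appendix B.

## 2 Technical Overview

**The initial coloring.** We set aside the edges inside near-cliques and a sparse random reservoir. Vizing's theorem colors the rest, with at most one color missing at each vertex outside the near-cliques. We then label those vertices, which creates the holes.

**Moving holes.** Suppose $x$ misses color $a$, the edge $xy$ is in the reservoir, and $yz$ has color $a$. Coloring $xy$ with $a$ and uncoloring $yz$ moves the hole to $z$. After a constant number of random moves, a hole is spread over $\Omega(\Delta)$ vertices. The routing then becomes a flow problem.

**Closed pairs.** The relevant cuts are pairs $(Q,Q')$ such that almost all edges at $Q$ go to $Q'$ and conversely. An expander decomposition describes these pairs. The one substantial loss is a single hole per color in each small non-bipartite part. Such a part is not a near-clique, so it has noticeably more than $\Delta$ vertices and can store these holes.

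**Near-cliques.** These are labeled last, with the unused labels chosen to satisfy a parity condition. Their internal edges are colored by a triangle decomposition.

## 3 Preliminaries

**Labels.** By passing to a supergraph, we assume that $G=(V,E)$ is $\Delta$-regular. Put $w=2p-1\ge3$ and $q=\Delta+w+1$. Labels lie in $\mathbb Z_q$, and $I(x)=\{x-p+1,\dots,x+p-1\}$. We call edge labels *colors*. We seek a proper vertex labeling $c$ and a proper edge coloring in which every vertex $v$ misses all of $I(c(v))$.

**Graphs.** Let $e(X,X')$ count the adjacent ordered pairs in $X\times X'$. For a function $f$, write $f(X)=\sum_{x\in X}f(x)$. Define
$$\partial(X)=\frac{e(X,V\setminus X)}\Delta,\qquad \partial(Q,Q')=\frac{e(Q,V\setminus Q')+e(V\setminus Q,Q')}\Delta .$$
Each of $\big||Q|-|Q'|\big|$, $\partial(Q\cup Q')$ and $\partial(Q\cap Q')$ is at most $\partial(Q,Q')$. Also $\partial(Q\setminus Q',Q'\setminus Q)\le2\partial(Q,Q')$. For $f:V\to[0,1]$, double counting gives
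$$f(Q)=\frac1\Delta\sum_{y\in Q'}f(N(y))\pm\partial(Q,Q').\tag{1}$$

**Parameters.** Let $\ell=\ln\Delta$ and $L=\Delta^{10^{-15}}$. We choose $C_0$ so that $\Delta$ is sufficiently large and $w\le L^{1/10}$. Set
$$\alpha=L^{-1},\quad\eta=L^{-4},\quad\xi=L^{-20},\quad\zeta=L^{-50},\quad\sigma=L^{-60},$$
$$\Lambda_1=L^{200},\quad\Lambda_{i+1}=\Lambda_i^{100},\quad\varphi=1/\Lambda_2,\quad r_1=\ell^{10},\quad r=\Delta^{0.01},\quad h=\Delta^{0.2}.$$
Then $\Lambda_5\le r^{1/100}$. All implicit constants are absolute.

**The Local Lemma.** The phrase "by the LLL" refers to bad events of probability $\Delta^{-\omega(1)}$, each depending on $\Delta^{O(1)}$ others. Unless we say otherwise, the probability bound is Chernoff's.

Let $\Omega$ be a finite set of *options* with weights $x(o)\in[0,1]$. A *test* is a function $f:\Omega\to[0,1]$, and its *mass* is $x(f)=\sum_ox(o)f(o)$. A family of tests is *local* if all masses are at most $\Delta^{O(1)}$ and each option lies in $\Delta^{O(1)}$ supports. The next two lemmas are proved in Appendix A.

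**Lemma 3.1 (Sample and prune).** *Fix a local family of tests and a symmetric conflict relation on $\Omega$. Suppose that the options conflicting with any given option are covered by $\Delta^{O(1)}$ sets whose indicators are tests, of total mass at most $\mu\le1$. Then some conflict-free $\Omega'\subseteq\Omega$ satisfies, for every test $f$,*
$$(1-\mu)x(f)-\ell^8\big(1+\sqrt{x(f)}\big)\le f(\Omega')\le x(f)+\ell^8\big(1+\sqrt{x(f)}\big).$$

In particular, $f(\Omega')\le2x(f)+\ell^{17}$. If $\mu\le1/2$, every tested set of mass $\ell^{20}$ retains an option. In our applications, conflicts arise from shared vertices, edges or labels, and the corresponding sets are always included among the tests.

**Lemma 3.2 (Spreading).** *Fix a proper edge coloring with at most $\Delta$ colors. Fix also a family of vertex sets of size at most $2\Delta$, with each vertex in $\Delta^{O(1)}$ sets. The same edges can be properly recolored from the same palette so that, in each set $X$, each color is missing at $t_X\pm\ell^6(1+\sqrt{t_X})$ vertices. Here $t_X$ is the average of this number over the colors.*

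## 4 Top-Level Construction and Proof of Theorem 1

### 4.1 Near-Cliques

A *near-clique* is a nonempty set $K$ such that:

- $|K|\le(1+\xi)\Delta$ and $\partial(K)\le\xi\Delta$;
- every member has at least $(1-2\alpha)\Delta$ neighbors in $K$;
- every other vertex has at least $\alpha\Delta/2$ non-neighbors in $K$.

These conditions imply $|K|\ge(1-2\xi)\Delta$. Fix a maximal family of disjoint near-cliques; from now on the term refers to its members. Let $D$ be their union and $S=V\setminus D$. Vertices of $D$ are *dense* and vertices of $S$ are *sparse*. An edge with exactly one end in $K$ is *external* to $K$. Let $G_0$ be $G$ without the edges inside near-cliques.

**Lemma 4.1.** *If $v$ has fewer than $\Delta/2$ dense neighbors, then $N(v)$ contains at least $\xi^2\Delta^2$ non-adjacent pairs.*

*Proof.* Otherwise $\partial(N(v))\le3\xi^2\Delta$. The set of vertices with at least $(1-\alpha)\Delta$ neighbors in $N(v)$ then differs from $N(v)$ in $O(\xi^2\Delta/\alpha)$ vertices. It therefore satisfies the three conditions above. By maximality it shares a vertex with a member of our family. The neighbors of that vertex show that the two sets share $(1-O(\alpha))\Delta$ vertices, a contradiction. ∎

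> **Property CC (color coverage).** For every near-clique $K$ and label $x$, at least $\alpha\Delta/3$ vertices of $K$ have no sparse neighbor labeled $x$.

### 4.2 The Reservoir

Let $u=\lceil h+2h^{0.7}\rceil$, $P=\Delta-u+1$ and $k=u+w$, so that $P+k=q$. The colors $0,\dots,P-1$ are the *main* colors. The other $k$ are the *reservoir* colors.

Section 5 will designate certain edges as *irregular*, independently of the reservoir. Let $\operatorname{irr}(v)$ be the fraction of edges at $v$ that are irregular.

**Lemma 4.2 (Reservoir).** *There are a set $Z^*\subseteq V$, a subgraph $U\subseteq G$, edge-disjoint subgraphs $R,R_1,H$ of $U$, and a subgraph $H_0\subseteq H$ with degrees $(1+o(1))h$, such that the following hold.*

- **(R1)** *All degrees in $U$ are $u$ or $u-1$. The vertices of degree $u-1$ lie in $Z^*$ and are independent in $G-U$. Each neighborhood contains at most $2\Delta^{0.95}$ vertices of $Z^*$.*
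- **(R2)** *For $(J,\rho)\in\{(R,r),(R_1,r_1)\}$, the degrees of $J$ are $\rho\pm\rho^{3/4}$. For all $X,X'$, we have $e_J(X,X')=\frac\rho\Delta e(X,X')\pm\rho^{3/4}|X\cup X'|$.*
- **(R3)** *For all $Q,Q'$, we have $e_{R_1}(Q,V\setminus Q')\le\ell^{12}\partial(Q,Q')+\Delta^{-0.05}|Q\cup Q'|$.*
- **(R4)** *Each $v$ has at most $r\operatorname{irr}(v)+r^{3/4}$ irregular $R$-edges. Each dense vertex has at least $r/2$ $R$-edges inside its near-clique. Each near-clique has at most $3\xi u\Delta$ external edges in $U$.*
- **(R5)** *Let $H\subseteq U'\subseteq G$ with $\Delta(U')\le k$. If every vertex has at least $\zeta h/3$ $H_0$-neighbors of $U'$-degree less than $k$, then $U'$ is $k$-edge-colorable.*

### 4.3 Full Construction

**Lemma 4.3 (Sparse vertices).** *There are a proper labeling $c$ of $S$ satisfying Property CC, and a partial proper coloring of $G_0-H$ with main colors, such that:*

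- **(a)** *For $v\in S$, the set $I(c(v))$ consists of main colors. The vertex $v$ misses all of them and at most one other main color.*
- **(b)** *Every vertex has at least $\zeta h/3$ $H_0$-neighbors that are dense or miss no other main color.*
- **(c)** *Each main color appears on at most $3\xi\Delta$ external edges of each near-clique. Each dense vertex has at most $r/4$ uncolored edges in $G_0-U$.*

**Lemma 4.4 (Near-cliques).** *Suppose $S$ is properly labeled with Property CC, and $G_0$ is properly edge-colored so that each $v\in S$ misses $I(c(v))$. Suppose each color appears on at most $4\xi\Delta$ external edges of each near-clique. Then the labeling and coloring extend to all of $G$, with every $v$ missing $I(c(v))$.*

*Proof of Theorem 1.* Apply Lemmas 4.2 and 4.3. Let $U'$ consist of $H$ and the uncolored edges of $G_0$.

A sparse vertex missing $t$ main colors has $U'$-degree $u-1+t$, where $t\in\{w,w+1\}$. This degree is $k-1$ or $k$. A dense vertex has $U'$-degree at most $u-r/2+r/4<k$. By (b) and (R5), we can color $U'$ with the reservoir colors.

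Forget the colors of the edges inside near-cliques. Apply Lemma 3.2 to the reservoir colors, with the near-cliques as the sets. By (R4) and (c), each reservoir color then appears on at most $4\xi\Delta$ external edges of each near-clique. Lemma 4.4 completes the labeling. ∎

## 5 The Structure of Closed Pairs

We use an expander decomposition in the style of [KVV04], restricted to small sets. Start with $S'=S$. While there is a nonempty $C\subseteq S'$ with
$$|C|\le\Delta^2\quad\text{and}\quad e(C,S'\setminus C)\le\varphi\Delta|C|\big(1+\ln(\Delta^2/|C|)\big),$$
remove an inclusion-minimal such $C$ from $S'$ and call it a *part*. Let $V_\infty$ be the final $S'$.

For nonempty $X\subset C$ with $|X|\le|C|/2$, the displayed inequality fails for both $X$ and $C\setminus X$. Adding these two failures and subtracting the inequality for $C$ gives
$$e(X,C\setminus X)\ge\varphi\Delta|X|/3.\tag{2}$$

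Fix a maximum cut $(V_0,V_1)$ of $G$. An edge within one side is *uncut*. A part $C$ is:

- *leaky* if $\partial(C)>\sqrt\varphi\,|C|$;
- *bipartite* if it is not leaky and contains at most $\sqrt\varphi\,\Delta|C|$ uncut edges;
- *mixed* otherwise.

The *regions* are $V_\infty$, the mixed parts, and the two sides of each bipartite part. The two sides of a bipartite part are each other's *mates*, and every other region is its own mate. An edge is *irregular* unless it joins a region to its mate.

A vertex is *light* if it lies in $V_\infty$ or in a bipartite part, and at most $\varphi^{1/4}\Delta$ of its edges are uncut or go to $D$. All other sparse vertices are *heavy*. A bipartite part $C$ has $O(\varphi^{1/4}|C|)$ heavy vertices, and its sides differ in size by $O(\sqrt\varphi\,|C|)$.

**Lemma 5.1.** *A part that is not leaky has at least $(1+\xi^2)\Delta$ vertices.*

*Proof.* By averaging, the part $C$ contains a vertex $v$ from which a random walk leaves $C$ within two steps with probability at most $2\sqrt\varphi$. A vertex of $C$ with $d$ outside neighbors has at most $|C|-\Delta+d$ non-neighbors in $C$. Hence $N(v)$ has at most $\Delta(|C|-\Delta)/2+O(\sqrt\varphi\,\Delta^2)$ non-adjacent pairs. Apply Lemma 4.1. ∎

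A pair $(Q,Q')$ is *$\delta$-closed* if $Q\subseteq S$ and $\partial(Q,Q')\le\delta|Q|$. It is *closed* if it is $\Lambda_3^{-1}$-closed.

**Lemma 5.2.** *Let $(Q,Q')$ be closed and $X=Q\cup Q'$. Then $|X\cap D|\le2\partial(Q,Q')$, and:*

- **(a)** $\operatorname{irr}(X)\le\varphi^{1/3}|Q|$.
- **(b)** *Up to $\varphi^{1/3}|Q|$ vertices, $Q\setminus V_\infty$ is a union of regions and $Q'\setminus V_\infty$ is the union of their mates.*
- **(c)** *$Q\triangle Q'$ contains at most $\varphi^{1/3}|Q|$ heavy vertices.*

*Proof.* Write $\partial=\partial(Q,Q')$ and note that $\varphi^{-2}\partial=o(\varphi|Q|)$. A dense vertex of $Q'$ has at least $\Delta/2$ neighbors outside $Q$. So $|X\cap D|\le2\partial$, and $O(\Delta\partial)$ edges join $X$ to $D$.

For a set $J$, let $J^\circ$ be the union of the parts in which $J$ has a strict majority. By (2), the sets $J$ and $J^\circ$ agree on all but $3\partial(J)/\varphi$ vertices of the parts.

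(a) Charge each edge of $G[X\cap S]$ that leaves a part to the earliest removed part that it meets. The parts in $X^\circ$ receive total charge $O(\varphi\ell\Delta|Q|)$. The other parts receive $O(\Delta\partial/\varphi)$. Thus $O(\varphi\ell\Delta|Q|)$ edges at $X\cup X^\circ$ leave a part. It follows that the leaky parts in $X^\circ$ have total size $O(\sqrt\varphi\,\ell|Q|)$. The bipartite parts in $X^\circ$ contain $O(\sqrt\varphi\,\Delta|Q|)$ uncut edges. This accounts for all irregular edges at $X$, up to $O(\Delta\partial/\varphi)$.

(b) Let $A=Q\setminus Q'$ and $B=Q'\setminus Q$. Moving $A$ to $V_0$ and $B$ to $V_1$ cannot enlarge the cut, so only $O(\Delta\partial)$ uncut edges meet $A\cup B$. Consequently, the mixed parts in $(A\cup B)^\circ$ have total size $O(\varphi^{-3/2}\partial)$. Also, both of the sets
$$J=(A\cap V_0)\cup(B\cap V_1),\qquad J'=(A\cap V_1)\cup(B\cap V_0)$$
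have boundary $O(\partial)$. Now
$$Q=(Q\cap Q')\cup(J\cap V_0)\cup(J'\cap V_1),$$
and $Q'$ has the same expression with the sides exchanged. Replace $Q\cap Q'$, $J$ and $J'$ by their majority sets. Discard the leaky parts, and the mixed parts in $J^\circ\cup J'^\circ$. This proves (b).

(c) We have bounded the number of vertices of $A\cup B$ in leaky and mixed parts. Every other heavy vertex has more than $\varphi^{1/4}\Delta$ edges that are uncut or go to $D$. There are $O(\varphi^{-1/4}\partial)$ such vertices in $A\cup B$. ∎

On $V_\infty$, we can average over many more than $\Delta$ vertices without disturbing closed pairs.

**Lemma 5.3.** *There is a nonnegative matrix $\Pi$ on $V_\infty$ with entries at most $4\Delta^{-3/2}$, whose rows and columns have sum $1\pm\Delta^{-9}$ and support of size $\Delta^{O(1)}$. For every nonnegative $\nu$ on $V_\infty$ and all $Q,Q'$,*
$$|(\nu\Pi)(Q)-\nu(Q)|\le\|\nu\|_\infty\big(\varphi^{-6}\partial(Q,Q')+\Delta^{-9}|Q|\big).$$

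*Proof.* Consider the symmetric chain that follows each two-edge walk in $G[V_\infty]$ with probability $1/(2\Delta^2)$ and otherwise stays put. The stopping rule of the decomposition shows that $G[V_\infty]$ has minimum degree at least $\varphi\Delta$.

Let $X\subseteq V_\infty$ with $|X|\le\Delta^{3/2}$. Let $X'$ consist of the vertices of $V_\infty$ with most of their $V_\infty$-neighbors in $X$. Then $|X\cup X'|\le\Delta^2$, so at least $\varphi\Delta|X|$ edges of $G[V_\infty]$ leave $X\cup X'$. Therefore
$$\sum_{y\in V_\infty}\min\{|N(y)\cap X|,\ |N(y)\cap V_\infty\setminus X|\}\ge\varphi\Delta|X|.$$
At least $\varphi^2\Delta^2|X|/2$ two-edge walks thus leave $X$, and $X$ has conductance at least $\varphi^2/4$.

We now use the standard spectral profile argument [GMT06]. For a distribution $f$, the function $(f-\Delta^{-3/2})_+$ has support of size at most $\Delta^{3/2}$. Its squared norm is at least $\|f\|_2^2-2\Delta^{-3/2}$. By Cheeger's inequality, one step of the chain decreases $\|f\|_2^2$ by $\Omega(\varphi^4)$ times this quantity. After $\lceil\varphi^{-5}\rceil$ steps, $\|f\|_2^2\le3\Delta^{-3/2}$. After twice as many steps, all transition probabilities are at most $3\Delta^{-3/2}$.

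Use the Beck–Fiala theorem (Appendix A) to round the probability of each trajectory to a multiple of $\Delta^{-10}$. This changes each entry, row sum, column sum and total edge usage by at most $\Delta^{-9}$. Let $\Pi$ be the resulting matrix. Summed over all starting vertices, each edge is used with weight $O(\varphi^{-5}/\Delta)$. A trajectory that enters or leaves $Q$ uses an edge counted by $\partial(Q,Q')$, which gives the last claim. ∎

## 6 Labeling the Sparse Vertices

### 6.1 The Initial Edge Coloring

**Lemma 6.1.** *There are a matching $M\subseteq R_1[S]$ and a proper coloring of $(G_0-U)\cup M$ with the main colors such that:*

- *Each sparse vertex misses at most one color. If $T$ is the set of those that miss one, every component of $R_1[T]$ has at most $\Delta$ vertices.*
- *Each color is missing at no more than $L$ sparse vertices of any neighborhood, and appears on at most $2\xi\Delta$ external edges of any near-clique.*

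*Proof.* By the Vizing–Fournier theorem, a graph of maximum degree at most $P$ is $P$-edge-colorable if its vertices of degree $P$ are independent. By (R1), this applies to $G_0-U$. Choose a largest $M\subseteq R_1[S]$ for which $(G_0-U)\cup M$ is $P$-edge-colorable. Sparse vertices have degree at least $P-1$ in $G_0-U$. So $M$ is a matching, and $T$ does not depend on the coloring.

We claim that vertices in one component of $R_1[T]$ always miss different colors. Otherwise, over all colorings, take a shortest path $v_0\dots v_j$ in $R_1[T]$ whose ends miss a common color $a$. By the choice of $M$, we have $j\ge2$, and $v_1$ misses some $b\ne a$. Swap the $(a,b)$-chain at $v_1$. Its other end is at most one of $v_0$ and $v_j$, so one of them still misses $a$. This gives a shorter path, a contradiction.

Finally, apply Lemma 3.2 to the sets $N(y)\cap S$ and the near-cliques. ∎

Let $F_a(v)$ be the other end of the $a$-edge at $v$ in this coloring. If $v$ misses $a$, put $F_a(v)=v$ when $v$ is dense, and leave $F_a(v)$ undefined when $v$ is sparse. The partial involutions $F_a$ stay fixed from now on.

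By the LLL, choose disjoint sets $Z_0,Z_1,Z_2\subseteq V$, each occupying a fraction $(1\pm0.1)\zeta$ of every set $N(x)$, $N_{H_0}(x)$ and $F_a(N_R(x))$. Let $Z$ be their union.

A vertex of $T$ is *released* if it lies in $Z$, or if it is heavy and has at least $\Delta/10$ heavy neighbors. The other vertices of $T$ are *static*, and will keep their missing color. Let $W$ be the set of sparse vertices that are neither static nor in $Z$.

For a set $Q$, let $Q_{\rm m}$ be its intersection with the mixed parts, and let $Q_{\rm o}=Q\setminus Q_{\rm m}$.

**Lemma 6.2 (Room).** *If $(Q,Q')$ is closed, then $|W\cap Q|\ge|Q_{\rm m}|+|Q_{\rm o}|/100-O(\zeta|Q|)$.*

*Proof.* By (1), the set $Q\cup Q'$ has $O(\zeta|Q|)$ vertices in $Z\cup Z^*$. A static vertex $v$ of a mixed part has $\operatorname{irr}(v)\ge0.9$, so Lemma 5.2(a) handles $Q_{\rm m}$. We may assume that $|Q_{\rm o}|$ exceeds a large constant times $\zeta|Q|$. Suppose that fewer than $|Q_{\rm o}|/100$ vertices of $Q_{\rm o}$ are non-static.

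Let $A=Q\setminus Q'$ and $B=Q'\setminus Q$. A sparse vertex outside $T\cup Z^*$ is covered by $M$. Hence (R3), applied to $(B,A)$, gives $|B\setminus T|\le|A\setminus T|+O(\zeta|Q|)$. Light vertices of $T\setminus Z$ are static. By Lemma 5.2(c), at most $|Q_{\rm o}|/50$ vertices of $Q'_{\rm o}$ are therefore non-static.

By Lemma 5.2(a), at least $0.9\Delta|Q_{\rm o}|$ adjacent pairs in $Q_{\rm o}\times Q'_{\rm o}$ have both vertices static. At most $0.11\Delta|Q_{\rm o}|$ of these pairs are uncut, since light vertices have few uncut edges and static heavy vertices have fewer than $\Delta/10$ heavy neighbors. Components of $R_1[T]$ have at most $\Delta$ vertices, so at most $\Delta(|Q_{\rm o}|+|Q'_{\rm o}|)/4$ of the cut pairs lie within a component.

Thus $\Omega(\Delta|Q_{\rm o}|)$ pairs join different components. Splitting the components at random into two classes gives subsets of $Q_{\rm o}$ and $Q'_{\rm o}$ joined by $\Omega(\Delta|Q_{\rm o}|)$ edges, none of them in $R_1$. This contradicts (R2). ∎

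### 6.2 Creating the Holes

A *hole* is a pair $(v,a)$ with $F_a(v)$ defined. Creating it means uncoloring the original $a$-edge at $v$, if there is one. Its *anchor* is $v$ and its *position* is $F_a(v)$. It *touches* both vertices in color $a$. Two operations create holes.

- *Labeling $v$ with $x$* creates the holes $(v,a)$ for $a\in I(x)$.
- *Releasing a vertex $v$ that misses $a$, along an edge $vy$ of color $b$,* creates the holes $(y,a)$, $(v,b)$ and $(y,b)$. It then gives $vy$ the color $a$.

Releasing replaces a missing color in a fixed place by three holes in random places. No two operations will touch the same vertex in the same color. Hence the holes of one color have distinct positions.

Let $n_0=\lfloor(P-2)/w\rfloor$. For $j\in\{0,1,2\}$, *class $j$* consists of the labels $p-1+j+iw$ with $0\le i<n_0$. Their intervals partition $\{j,\dots,j+wn_0-1\}$. Thus classes $0$ and $1$ are disjoint, yet cover the same colors except for the two *end colors* $0$ and $wn_0$.

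**Lemma 6.3.** *Let $\mathcal F$ be a family of $[0,1]$-valued functions on the possible holes. Suppose each has support of size $\Delta^{O(1)}$, and each hole lies in $\Delta^{O(1)}$ supports. We can release all released vertices and properly label $S$ with Property CC, using intervals of main colors. The resulting set $\mathcal H$ of holes has a subset of* stray *holes such that, for all $f\in\mathcal F$:*

- **(H1)** $f(\mathcal H)\le\frac{\Lambda_1}\Delta\sum_{v,a}f(v,a)+\Lambda_1$.
- **(H2)** *The sum of $f$ over the stray holes is at most $\sum_{v,a}g(v,a)f(v,a)+\Lambda_1$. Here $g$ is a fixed function with $0\le g\le\Lambda_1/\Delta$ and $\sum_{v\in N(y)}\sum_ag(v,a)\le\ell^{21}\zeta\Delta$ for all $y$.*
- **(H3)** *In a bipartite part $C$, compare the numbers of non-stray holes of each color anchored on the two sides. The absolute differences sum to $o(|C|)$ over the non-end colors.*
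- **(H4)** *For a non-end color $a$, the sum of $f$ over the non-stray $a$-holes with light anchors in $V_\infty$ is $(1\pm O(\sigma))\pi_a\sum_{v\in Y_a}f(v,a)\pm\Lambda_1$. Here $\pi_a\in\{0,1/n_0\}$, and $Y_a$ is obtained from the light vertices of $V_\infty$ by omitting $O(\sigma\Delta)$ in each neighborhood.*

*Proof.* Call a sparse vertex *big for $K$* if it has at least $\eta\Delta$ neighbors in $K$. Form $G^+$ from $G[S]$ by joining any two vertices that are big for the same near-clique. At most $\xi\Delta/\eta$ vertices are big for a given $K$. So a vertex with $d$ dense neighbors gains at most $L^{-12}d$ edges. We will label $G^+$ properly.

Each step below applies Lemma 3.1, with operations as options. We offer an option only if its holes are defined and touch nothing already touched in the same color. Two options conflict if they touch a common vertex in a common color, or give the same label to $G^+$-neighbors. The first kind of conflict always has total weight $O(w\Lambda_1/\Delta)$.

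Every step includes the following tests.

- The functions of $\mathcal F$, summed over the holes of an option and divided by $w$.
- The numbers of touches at each vertex, and in each neighborhood and color, divided by $2w$. These numbers therefore remain $O(\Lambda_1)$.
- For each $K$ and label $x$, a *coverage test*. It has value $|N(v)\cap K|/(\eta\Delta)$ on an option labeling $v$ with $x$, provided that $v$ is not big for $K$.

**Step 1: Releasing.** A released vertex in $Z$ may use any of its colored edges. Any other released vertex may use its colored edges to heavy neighbors. Each has at least $\Delta/20$ options, over which we spread weight $\ell^{20}$ uniformly. By Lemma 6.1, each hole is created with weight $O(\ell^{20}L/\Delta)$. Keep one surviving option per vertex. The holes created for vertices of $Z$ are stray. All other holes of this step have heavy anchors.

**Step 2: Slack generation.** Offer every sparse vertex the labels of class $2$, each with weight $\sigma/\Delta$. In this step, options at the same vertex also conflict. Then $\mu=O(\sigma)$, and $O(\sigma\Delta)$ vertices are labeled in each neighborhood of $G$ or $G^+$. All resulting holes are stray. Taking $g$ to be twice the total weight of stray holes gives (H2).

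Suppose $v\in S$ has fewer than $\xi^2\Delta/2$ dense neighbors. By Lemma 4.1, the set $N(v)\cap S$ has at least $\xi^2\Delta^2/2$ non-adjacent pairs. A big vertex in this set has at least $\eta\Delta/2$ non-neighbors in it, and gains at most $L^{-12}\Delta$ edges. So at least half of the pairs remain non-adjacent in $G^+$.

Let $X_v$ count the sampled pairs of options that give one label to such a pair. Let $X'_v$ count these pairs together with a third sampled option that conflicts with one of them, or gives their label to another neighbor of $v$. Then
$$\mathbb EX_v=\Omega(\xi^2\sigma^2\Delta/w),\qquad\mathbb EX'_v=O(\sigma)\,\mathbb EX_v.$$
All partial derivatives of both polynomials have expectation $O(1)$. By Remark A.1, we can require $X_v-X'_v\ge L^{-165}\Delta$. At least that many labels then appear twice in $N(v)$.

From now on, every unlabeled $v\in S$ has at least $L^{-170}\Delta$ more offered labels absent from its $G^+$-neighborhood than it has unlabeled sparse neighbors. This slack comes from the repeated labels or from its dense neighbors. The reservoir and the touches cost only $O(\Delta^{0.3})$ labels.

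**Step 3: Light vertices.** Unlabeled light vertices in $V_j$ use class $j$, for $j\in\{0,1\}$.

- Suppose side $j$ of a bipartite part has $n_j'$ such vertices. List class $j$ periodically in increasing order, and take the first $n'_j$ terms as *copies*. Give weight $L^3/n'_j$ to each pair of a vertex and a copy.
- In $V_\infty$, give weight $\sigma^{-3}/n_0$ to each label of the class.

Only uncut edges can cause label conflicts, so $\mu=O(w\sigma^{-3}\varphi^{1/4})=o(\sigma)$. We also test the number of options at each vertex and each copy.

In a part, each vertex retains at least $(1-1/L)L^3$ options, and each vertex or copy retains at most $(1+1/L)L^3$. By König's theorem, some matching covers all but a $2/L$ fraction of the vertices on each side. Label according to this matching.

Equally long initial segments of the two periodic lists cover all non-end colors equally often, apart from a difference of one at a single color. By (1), we have $|n'_0-n'_1|=O(\sigma|C|)$. Each unmatched vertex or copy accounts for $w$ holes, and each heavy vertex anchors $O(\Lambda_1)$ holes. The total difference is therefore $O(w|C|/L)$, which proves (H3).

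In $V_\infty$, each vertex retains $(1\pm\sigma)\sigma^{-3}$ options. Choose one uniformly and independently at each vertex, and apply the LLL to all tests. This gives (H4), where $Y_a$ omits the vertices that were labeled in Step 2 or were not offered their label covering $a$.

**Step 4: The remaining vertices.** Put each remaining vertex independently in a batch $i\ge0$, with $\Pr[\text{batch}\ge i]=\theta_i=(1-1/L)^i$. The last batch is the first with $\theta_i\le L^{-171}$, so there are at most $L\ell$ batches. Let $b_i$ be the probability of batch $i$. By the LLL, each batch meets each neighborhood of $G$ or $G^+$ within $\Delta^{0.6}$ of its expectation. The same holds for the weighted counts in the coverage tests.

Process the batches in order. We claim that a vertex $v$ of batch $i$ has at least $Lb_i\Delta/50$ available labels. For the last batch this follows from Step 2. Otherwise $Lb_i=\theta_i$, and there are three cases.

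- If $v$ has at least $\Delta/20$ dense neighbors, these provide the labels.
- If at least $\Delta/20$ neighbors of $v$ entered Step 4, at least $\theta_i\Delta/40$ of them are still unlabeled.
- Otherwise at least $\Delta/10$ labels are available, since Step 3 used at most $2n_0\le2\Delta/3$ different labels.

Spread weight $\ell^{20}$ uniformly over the available labels. Then $\mu=O(\ell^{20}/L)$, and we keep one surviving option per vertex.

**Conclusion.** For the vertices of $V_\infty$ in Step 3, count each option with its final weight $(1+O(\sigma))/n_0$. Over all steps, each hole is then created with weight at most $L^{171}/\Delta$. The additive errors sum to less than $\Lambda_1$. This gives (H1).

Each coverage test has mass at most $1$ in each step and each batch. Hence the vertices labeled $x$ that are not big for $K$ have $O(L\ell^{18}\eta\Delta)=o(\alpha\Delta)$ neighbors in $K$ altogether. At most one vertex big for $K$ is labeled $x$, and it has at least $\alpha\Delta/2$ non-neighbors in $K$. Property CC follows. ∎

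## 7 The Holes Are Balanced

### 7.1 Random Walks

Let $\bar r=r+r^{3/4}$. The *walk* of a hole $(v,a)$ starts at $x_0=F_a(v)$. From a sparse vertex $x_j$, it picks each $y_{j+1}\in N_R(x_j)$ with probability $1/\bar r$ and moves to $x_{j+1}=F_a(y_{j+1})$. It stops when $x_j$ is dense. It is killed if no vertex is picked or if $F_a(y_{j+1})$ is undefined. The transition matrix $\Theta_a$ has row and column sums at most $1$.

We use a lemma of Bilu and Linial [BL06, Lemma 3.3]. Suppose a symmetric matrix $B$ has zero diagonal, its rows have $\ell_1$-norm at most $d$, and $|\mathbf1_X^{\mathsf T}B\mathbf1_{X'}|\le\beta\sqrt{|X||X'|}$ for disjoint $X,X'$. Then $\|B\|=O(\beta(1+\log(d/\beta)))$.

Apply this to $B=A_R-\frac r\Delta A_G$, where $A_R$ and $A_G$ are adjacency matrices. The geometric mean of (R2) and the trivial bound $2r\min(|X|,|X'|)$ allows $\beta=2r^{7/8}$. So $\|B\|\le r^{0.9}$. For a sub-probability vector $f$, both $f\Theta_a$ and $\Theta_af$ therefore have norm at most $\Delta^{-1/2}+r^{-0.1}\|f\|_2$. Iterating $500$ times on each side gives
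$$\Theta_a^{j}(x,z)\le9/\Delta\qquad(j\ge1000).$$

Now also kill the walk if it returns to an earlier vertex. For $z\in S$, let $\mu_{v,a}(z)$ be the probability that $x_{2000}=z$. Split $\mu=\mu^{\rm reg}+\mu^{\rm irr}$ according to whether all edges used, including $vx_0$, are regular. Then $\mu^{\rm reg}_{v,a}$ is supported on the mate of the region of $v$. Put $\operatorname{lost}(v,a)=1-\mu^{\rm reg}_{v,a}(S)$.

Sum the walks of one color over all possible anchors. At each step, every vertex carries weight at most $1$ and every oriented $R$-edge carries weight at most $1/r$. Moreover, each colored edge belongs to only one $F_a$. Using (R2), (R4) and Lemma 5.2(a), we get for every closed pair
$$\frac1\Delta\sum_a\sum_{v\notin Q'}\mu_{v,a}(Q)+\frac1\Delta\sum_{a,v}\mu^{\rm irr}_{v,a}(Q\cup Q')=O(\varphi^{1/3}|Q|).\tag{3}$$
Indeed, each walk counted uses an edge counted by $\partial(Q,Q')$ or an irregular edge at $Q\cup Q'$.

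A walk is killed with probability $O(r^{-1/4})$. The same argument therefore gives $\sum_{v\in C}\sum_a\operatorname{lost}(v,a)=O(\sqrt\varphi\,\Delta|C|)$ for every non-leaky part $C$. For a single color, if $F_a$ is defined on $Q\subseteq S$, it gives
$$\sum_v\big|\mu_{v,a}(Q)-\mathbf1_{F_a(Q)}(v)\big|=O\big(\partial(Q,F_a(Q))+r^{-1/4}|Q|\big).\tag{4}$$

**The tests.** We apply Lemma 6.3 with the following functions of $(v,a)$, for all $z$ and all parts $C$. Each is taken both for a single color and for all colors together, and both with and without restriction to heavy anchors.

1. The indicators that $v$, or $F_a(v)$, lies in a given singleton, neighborhood, near-clique or part.
2. $\Theta_a^j(F_a(v),z)$ for $j\le2000$.
3. $\frac\Delta9\Theta_a^{1000}(F_a(v),z)$, $\ \frac\Delta9\Theta_a^{1000}(v,z)$, $\ \frac\Delta9\mu_{v,a}(z)$ and $\frac\Delta9\mu^{\rm irr}_{v,a}(z)$.
4. $\mathbf1_C(v)\operatorname{lost}(v,a)$.
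5. $\frac14\Delta^{3/2}(\mu^{\rm reg}_{v,a}\Pi)(z)$, for $v\in V_\infty$.

Let $\mathbf t$ be the indicator of the vertices touched in color $a$. By (H1),
$$\|\mathbf t\,\Theta_a^j\|_\infty=O(\Lambda_1/r)\ \ (j\ge1),\qquad\|\mathbf t\,\Theta_a^j\|_\infty=O(\Lambda_1/\Delta)\ \ (j\ge1000).\tag{5}$$
The same bounds hold for the indicator of a single vertex. Splitting a walk at an intermediate step, one of the two pieces has at least $1000$ steps. This gives the following.

**Observation 7.1.** *Consider the walks of the $a$-holes in $\mathcal H$ that have $x_{2000}=z$. Those that meet a touched vertex in steps $1,\dots,1999$ have total weight $O(\Lambda_1^2/(r\Delta))$. So do those that meet any one given vertex in these steps.*

### 7.2 Sources and Sinks

For each non-end color, we give types to its non-stray holes according to their anchors.

- In a mixed part, half are *sources* and half are *sinks*, with at most one left over.
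- In a bipartite part, take equally many from each side, as many as possible. Those from side $0$ are sources and those from side $1$ are sinks.
- In $V_\infty$, each hole is a source or a sink according to a fair coin. By the LLL, the sums of $(\mu^{\rm reg}\Pi)(z)$ over the sources and over the sinks differ by at most $\Delta^{-1.2}$, for every $z$.

All other holes are *idle*. A walk is *clean* if, after $x_0$, it meets no vertex touched in its color. For $z\in S$, let $\rho_a^+(z)$ and $\rho_a^-(z)$ be the weights of the clean walks of $a$-sources and $a$-sinks with $x_{2000}=z$. Functions on $S$ are extended by zero to $D$.

**Lemma 7.2 (Balance).** *There are nonnegative functions $\varepsilon_a=O(\Lambda_1/\Delta)$ on $S$ such that every closed pair $(Q,Q')$ satisfies:*

- **(a)** $\sum_a\varepsilon_a(Q\cup Q')=O(w\sigma|Q|)$.
- **(b)** *If $F_a$ maps $Q$ bijectively to $Q'$, then $|\rho_a^+(Q)-\rho_a^-(Q')|\le\varepsilon_a(Q)$.*

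*Proof.* Let $\operatorname{lost}_a(C)$ be the sum of $\operatorname{lost}$ over the $a$-holes anchored in $C$. Define
$$e_a(z)=\frac{w\sigma}\Delta+\sum_{(v,a)\in\mathcal H}\mu^{\rm irr}_{v,a}(z)+\frac{\Lambda_1}\Delta\sum_v\mu^{\rm irr}_{v,a}(z)+\frac{\operatorname{lost}_a(C)}{|C|}.$$
The last term is present only when $z$ lies in a non-leaky part $C$. By (H1), we have $e_a=O(\Lambda_1/\Delta)$. By (H1), (3) and the bound on lost weight, $\sum_ae_a(Q\cup Q')=O(w\sigma|Q|)$.

Let $\varepsilon_a(z)$ be a large constant times $e_a(z)+e_a(F_a(z))$, with undefined terms omitted. Only $\Delta\,\partial(Q\cup Q')$ edges leave $Q\cup Q'$, so (a) follows.

For (b), call a quantity *negligible* if it is $O(e_a(Q\cup Q'))$. We may ignore cleanness, by Observation 7.1 and because (1) shows that few vertices of $Q\cup Q'$ are touched. We may also replace $\mu$ by $\mu^{\rm reg}$.

*Anchors in parts.* All densities are $O(\Lambda_1/\Delta)$, so we may replace $Q$ and $Q'$ by the unions of regions in Lemma 5.2(b). For each region, as many sources aim at it as there are sinks aiming at its mate. The difference in weight is thus at most $\operatorname{lost}_a(C)$ for the part $C$ containing the region. A region has at least $|C|/3$ vertices, so the total is negligible.

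*Anchors in $V_\infty$.* Let $\nu$ be the sum of $\mu^{\rm reg}$ over these sources and sinks. Let $A=Q\setminus Q'$ and $B=Q'\setminus Q$, so that $F_a(A)=B$. By Lemma 5.3, applying $\Pi$ to a function of size $O(\Lambda_1/\Delta)$ changes its sum over each of $Q,Q',A,B$ negligibly. By the choice of types, the difference we must bound is therefore, up to negligible terms,
$$\tfrac12\big(\nu(Q)-\nu(Q')\big)=\tfrac12\big(\nu(A)-\nu(B)\big).$$

Apply (H1) to test 5, sum over $z\in A$, and use (4). Up to negligible terms, heavy anchors contribute to $\nu(A)$ at most $\Lambda_1/\Delta$ times the number of heavy vertices of $B$. This is negligible by Lemma 5.2(c).

In the same way, (H4), (4) and (1) show that light anchors contribute $\pi_a|B\cap V_\infty|$ to $\nu(A)$, up to negligible terms. Here the third term of $e_a$ pays for replacing $\mu^{\rm reg}$ by $\mu$. Symmetrically, $\nu(B)$ is $\pi_a|A\cap V_\infty|$ up to negligible terms.

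Finally, Lemma 5.2(a) gives $\partial(A\cap V_\infty,B\cap V_\infty)=O(\varphi^{1/3}|Q|)$. The two sizes differ by at most this amount. ∎

**Lemma 7.3 (Idle holes).** *If $(Q,Q')$ is closed, then*
$$\sum_{(v,a)\text{ idle}}\mu_{v,a}(Q)\le\frac{|Q_{\rm m}|}{1+\xi^2}+o(|Q_{\rm o}|)+O(\ell^{21}\zeta|Q|).$$

*Proof.* The stray holes contribute $O(\ell^{21}\zeta|Q|)$, by (H2), (3) and (1). The end colors contribute $O(\Lambda_1|Q|/\Delta)$. By (H1) and (3), all the measures $\mu^{\rm irr}$ together contribute $O(\sigma|Q|)$. This includes the whole contribution of anchors in leaky parts.

For the rest, replace $Q\setminus V_\infty$ by a union of regions, at a cost of $O(\Lambda_1\varphi^{1/3}|Q|)$. A mixed part $C$ has at most $P\le\Delta\le|C|/(1+\xi^2)$ remaining idle holes, by Lemma 5.1. A bipartite part has $o(|C|)$, by (H3). ∎

## 8 Routing the Holes

### 8.1 Flows

The *network of color $a$* has a node for each sparse $x$ with $F_a(x)$ defined. For each $y\in N_R(x)$ with $F_a(y)$ defined, it has an arc from $x$ to $F_a(y)$. Dense vertices absorb any amount of flow. Let $\operatorname{out}_a(Q)$ count the arcs leaving a set $Q$ of nodes. By (R2) and Lemma 6.1,
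$$\partial(Q,F_a(Q))=2\operatorname{out}_a(Q)/r\pm O(r^{-1/4}|Q|).\tag{6}$$

An *exit step* from $x$ moves to a uniformly random vertex of $F_a(N_R(x))\cap Z_i$ and stops there. We take $i=2$ for sinks and $i=1$ for all other holes.

**Lemma 8.1.** *Let $\Lambda_2\le\Lambda\le\Lambda_4^2$. Take a weighted family of clean walks of color $a$, without repeated vertices and of length at most $\Lambda_4^3$, with weight $O(\Lambda_1/\Delta)$ ending at each node. Suppose a flow with arc capacities $\Lambda/(r\Delta)$ carries this supply, delivering $t(z)$ to each node $z$ and the rest to $D$.*

*Then the walks can be continued at random for $O(\Lambda/\sigma)$ steps, remaining clean and without repetition, so that each stops at a node, reaches $D$, exits, or is killed. Moreover:*

- *weight at most $t(z)$ stops at $z$, and weight $O(\sigma/\Delta)$ exits from or is killed at $z$;*
- *each arc is used with weight $O(\Lambda/(r\Delta))$;*
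- *each walk is killed with probability at most $\Lambda_5/r$.*

*Proof.* The throughput of a node is at most $3\Lambda/\Delta$. Each walk draws a uniform time limit from $\{1,\dots,\lceil\Lambda/\sigma\rceil\}$. It exits when the number of nodes it has visited in this phase reaches the limit, or when it is at a node of throughput less than $\sigma/\Delta$. Otherwise it stops or follows an arc with probabilities proportional to the flow.

The weight that visits a node, follows an arc or stops at a node is at most the corresponding flow value. Hence the weight exiting from any node is $O(\sigma/\Delta)$.

Each step picks a given vertex with probability at most $\Lambda/(\sigma r)$. Kill the walk if it would repeat a vertex or meet a touched one. There are $O(\Lambda_4^3)$ such choices at each step, which gives the remaining claims. ∎

Summed over all colors, the exits in one application of Lemma 8.1 place weight $O(\sigma/\zeta)=o(1)$ on any vertex.

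**Lemma 8.2.** *Let $Y\subseteq S$ and $0<\lambda\le1$. Let $b_a=O(\Lambda_1/\Delta)$ be supplies on the nodes, and put $b=\sum_ab_a$. Suppose that*
$$b(Q)+\sigma|Q|\le\lambda|Y\cap Q|$$
*for every $\Lambda_4^{-1}$-closed pair $(Q,Q')$. Then flows with arc capacities $\Lambda_4^2/(r\Delta)$ carry all supplies to $D\cup Y$, delivering at most $\lambda$ to each vertex of $Y$ in total over the colors.*

*Proof.* For every pair with $Q\subseteq S$, closed or not,
$$b(Q)+\sigma|Q|\le\lambda|Y\cap Q|+O(\Lambda_1\Lambda_4)\,\partial(Q,Q').\tag{7}$$
By the max-flow min-cut theorem, it suffices to show that all sets of nodes $Q_a$ satisfy
$$\sum_ab_a(Q_a)\le\lambda\Big|Y\cap\bigcup_aQ_a\Big|+\frac{\Lambda_4^2}{r\Delta}\sum_a\operatorname{out}_a(Q_a).$$

Let $n(z)$ and $n'(z)$ count the colors with $z\in Q_a$ and with $z\in F_a(Q_a)$, respectively. Put $n^*=\Delta/\Lambda_2$ and $\theta(z)=\min\{1,n(z)/n^*\}$. The left side is at most $\sum_z\theta(z)(b(z)+\sigma/2)$. Indeed, a vertex with $n(z)<n^*$ contributes only $O(\Lambda_1n(z)/\Delta)$.

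Average (7) over the pairs $(\{n>t\},\{n'>t\})$ with $t$ uniform in $[0,n^*]$. The average boundary is at most $\sum_a\partial(Q_a,F_a(Q_a))/n^*$. Hence
$$\sum_z\theta(z)(b(z)+\sigma)\le\lambda\Big|Y\cap\bigcup_aQ_a\Big|+O\Big(\frac{\Lambda_1\Lambda_2\Lambda_4}\Delta\Big)\sum_a\partial(Q_a,F_a(Q_a)).$$
Now apply (6). Since $\sum_a|Q_a|\le\Delta\sum_z\theta(z)$, its error term contributes at most $\frac\sigma2\sum_z\theta(z)$. ∎

### 8.2 Proof of Lemma 4.3

Holes with dense positions need no routing. For every other hole, start with its clean walks of Section 7.1. Walks that have reached $D$ are finished.

**Step 1: Sending sources to sinks.** For every set $Q$ of nodes of color $a$,
$$\rho_a^+(Q)\le\rho_a^-(F_a(Q))+\varepsilon_a(Q)+\frac{\Lambda_3^2}{r\Delta}\operatorname{out}_a(Q).$$
This is Lemma 7.2 if $(Q,F_a(Q))$ is closed. Otherwise, by (6), the last term alone exceeds the left side. So there is a flow of the supply $\rho_a^+$ that delivers at most $\rho_a^-(F_a(z))+\varepsilon_a(z)$ to each node $z$. Continue the source walks by Lemma 8.1, and let $t_a(z)$ be the weight that stops at $z$.

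A source walk ending at $z$ and a sink walk ending at $F_a(z)$ traverse the same last edge in opposite directions. If they are otherwise disjoint, their union is an alternating path between the two positions.

Pair up weight $\min\{t_a(z),\rho_a^-(F_a(z))\}$ of these walks by the product coupling, and dissolve the pairs that intersect elsewhere. For each fixed source walk, Observation 7.1 bounds the weight of sink walks that meet it. So the dissolved weight is at most $\sigma/\Delta$. The paired weight $m_a(z)$ satisfies
$$m_a(z)\ge t_a(z)-\varepsilon_a(z)-\sigma/\Delta.\tag{8}$$

**Step 2: Bounding the unpaired weight.** Let $(Q,Q')$ be $\Lambda_4^{-1}$-closed. By (8) and Lemma 7.2(a), the unpaired source weight stopping in $Q$ is $O(w\sigma|Q|)$.

The same bound holds for sinks. Let $Q_a=F_a(Q)\cap S$ and $\partial_a=\partial(Q_a,F_a(Q_a))$. Each colored edge has one color and each sparse vertex misses at most one. Therefore
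$$\sum_a\big(|Q_a\triangle Q'|+|F_a(Q_a)\triangle Q|+\partial_a\big)=O(\Delta|Q|/\Lambda_4).$$
Source weight starting in $Q_a$ stops there unless it leaves by an arc, exits, or is killed. Combining this with (6), (8) and Lemma 7.2(b) gives
$$\rho_a^-(F_a(Q_a))-m_a(Q_a)\le2\varepsilon_a(Q_a)+O\big(\sigma|Q_a|+\Lambda_3^2\,\partial_a\big)/\Delta.$$
If $(Q_a,F_a(Q_a))$ is not closed, this holds because of the last term alone. Summing over $a$ proves the claim.

**Step 3: Storing the unpaired weight.** For the unpaired sinks, apply Lemma 8.2 with $Y=Z_2\cap S$ and $\lambda=1/2$. Its hypothesis holds by (1), since $w\sigma=o(\zeta)$.

For the unpaired sources and the idle holes, apply it with $Y=W$ and $\lambda=1-\xi^2/3$. Its hypothesis holds by Lemmas 6.2 and 7.3, since $\ell^{21}\zeta=o(\xi^2)$. Continue all these walks by Lemma 8.1.

We now have weighted *routes*. Each is an alternating path that joins a source to a sink, or leads from one hole to $D\cup W\cup Z_1\cup Z_2$. The routes of each hole have total weight between $1-O(r^{-1/4})$ and $1$.

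Multiply all weights by $1-\varphi$. Give each hole additional weight $\varphi$ on exit steps taken directly from its position. By test 2, this adds $O(\varphi\Lambda_1/\zeta)=o(1)$ at any vertex of $Z_1\cup Z_2$.

**Step 4: Rounding.** Regard the routes as edges of a bipartite multigraph. One side consists of the sinks and the vertices of $W\cup(Z_1\cap S)$. The other consists of the remaining holes and the vertices of $Z_2\cap S$. A route ending in $D$ gets a new end of its own.

Two routes conflict if they share an $R$-edge, or if they have the same color and share a vertex untouched in that color. By test 2, (5) and Lemma 8.1:

- each route has at most $\Lambda_4^3$ vertices;
- each vertex lies on routes of total weight at most $\Lambda_4^3$;
- each $R$-edge, and each untouched vertex in a given color, lies on routes of total weight at most $\Lambda_4^3/r$.

Multiply the weights by $m=\varphi^{-3}$ and apply Lemma 3.1 with $\mu\le\Lambda_5/r$. We test the degrees in the multigraph and the number of source–sink routes at each hole. We also test the number of routes through each vertex, and through each near-clique in each color.

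Among the surviving routes, every hole has degree at least $(1-\varphi/3)m$. Every vertex of the multigraph has at most $(1-\varphi/2)m$ edges to holes. By Hall's theorem, the holes on either side can be covered by a matching. By the Mendelsohn–Dulmage theorem, a single matching covers all holes.

For each route of this matching, give its $R$-edges the color of the route and uncolor its other edges. Since the routes are clean and do not conflict, the coloring stays proper. Every hole with a sparse position is filled, and each $v\in S$ still misses $I(c(v))$.

A sparse vertex misses another main color only if it is static or is the storing end of a route. Storing ends are not static, and each is used once. No vertex of $Z_0$ is of either kind. This proves (a) and (b).

By the tests, each dense vertex loses $O(\Lambda_5)$ colored edges. Each color gains $O(\Lambda_5\Delta/r)$ external edges at each near-clique. With Lemma 6.1, this proves (c). ∎

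## 9 Completing the Near-Cliques (Proof of Lemma 4.4)

A label $x$ is *allowed* at $v\in K$ if no sparse neighbor of $v$ has label $x$ and no external edge at $v$ has a color in $I(x)$. By Property CC, each label is allowed at no fewer than $\alpha\Delta/4$ vertices of $K$.

### 9.1 Step 1: Choosing the Labels

Let $d_a$ count the vertices of $K$ with no external edge of color $a$. Once $K$ is labeled with allowed labels, let $K_a$ consist of those vertices $v$ among them that have $a\notin I(c(v))$. We need at most $|K|$ colors to have $|K_a|$ odd.

If $|K|\ge q$, this is automatic. The complement of $G[K]$ has minimum degree at least $|K|-q$, so it has a matching of that size. Merge each matched pair into one *unit*, and let every other vertex be a unit by itself. We will use each of the $q$ labels on one unit.

If $|K|<q$, every vertex is a unit. We will use each label once, except for a set $J$ of $j=q-|K|\le3\xi\Delta$ labels. Then
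$$|K_a|=d_a-w+|J\cap I(a)|.$$
If at least $(w+1)j$ colors have $d_a$ odd, take any $J$. Otherwise, let $J$ consist of $j$ colors with $d_a$ even and with disjoint intervals. Since $w$ is odd, in both cases at least $j$ colors have $|K_a|$ even.

### 9.2 Step 2: Assigning the Labels

We adapt the swapping argument for strong colorings in [ABZ07]. It uses Haxell's theorem [Hax01]: in a graph of maximum degree at most $d$, disjoint vertex sets of size at least $2d$ have an independent transversal.

A unit is *typical* if it is a single vertex with at most $\sqrt\xi\,\Delta$ external neighbors. At most $2\sqrt\xi\,\Delta$ units of $K$ are not typical. A label is *scarce for $K$* if at least $\Delta/10$ vertices of $K$ have a sparse neighbor with that label. At most $10\xi\Delta$ labels are scarce for $K$.

We insert the chosen labels one at a time, starting with the scarce labels of all near-cliques. We keep the partial labeling proper and allowed, with scarce labels on typical units.

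To insert $x$ into $K_0$, pick an unlabeled unit $v_{K_0}$, which we take to be typical if $x$ is scarce for $K_0$. In every other near-clique $K$ currently using $x$, let $v_K$ be the unit that has it. A *candidate* in $K$ is a typical unit $y\ne v_K$ such that:

- $x$ is allowed at $y$;
- if $y$ has a label, that label is not scarce, is allowed at $v_K$, and is absent from the external neighbors of $v_K$.

If $x$ is scarce for $K$, then $v_K$ is typical and there are at least $\alpha\Delta/4-O(w\sqrt\xi\,\Delta)$ candidates. Otherwise there are at least $(0.9-O(w\alpha))\Delta$.

Fix a candidate $y_{K_0}$. In the other near-cliques, discard its neighbors and any candidate with the same label as it. By Haxell's theorem, we can choose pairwise non-adjacent candidates $y_K$ from the rest.

Give $x$ to each $y_K$, and give its former label, if any, to $v_K$. The units $v_K$ with $K\ne K_0$ all had label $x$, so they are pairwise non-adjacent. None of them receives the label that $v_{K_0}$ receives. The invariants therefore hold, and $K_0$ has gained the label $x$.

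### 9.3 Step 3: Coloring the Internal Edges

Each $v\in K$ lies in exactly $\deg_K(v)+1$ of the sets $K_a$. Hence the number of colors with $|K_a|$ odd has the same parity as $|K|$, and it is at most $|K|$. Form a multiset of $|K|$ colors in which each $a$ has multiplicity at most $3$ and congruent to $|K_a|$ modulo $2$.

Each vertex lies outside $o(\Delta)$ of the sets $K_a$, and each $K_a$ omits $o(\Delta)$ vertices. By Hall's theorem, we can match the multiset to $K$ so that each copy of $a$ goes to a vertex of $K_a$. Delete that vertex from $K_a$. Now every $|K_a|$ is even, and each $v$ lies in exactly $\deg_K(v)$ of the sets.

We use the following case of Keevash's theorem on generalized partite decompositions [Kee19, Theorem 3.2].

> *There is $\epsilon>0$ such that the following holds for large $n$. Let $\Gamma$ be a graph on disjoint sets $X,Y$, each of size $(1\pm\epsilon)n$, with $Y$ independent. Suppose each vertex misses at most $\epsilon n$ of its possible edges not inside $Y$. If each vertex of $Y$ has even degree, and each vertex of $X$ has equally many neighbors in $X$ and in $Y$, then $\Gamma$ decomposes into triangles with two vertices in $X$ and one in $Y$.*

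Take $X=K$ with the edges of $G[K]$. Let $Y$ be the set of colors, and join each $a$ to $K_a$. Give each edge of $G[K]$ the color in its triangle. This coloring is proper, and it uses $a$ only at vertices of $K_a$. This proves Lemma 4.4. ∎

## Appendix A: Concentration and Rounding

The Beck–Fiala theorem [BF81] states that if the columns of a matrix have $\ell_1$-norm at most $t$, then any real vector can be rounded to adjacent integers while changing each row product by at most $t$.

We also use a consequence of the Kim–Vu inequality [KV00]. Let $X$ be a polynomial of degree at most $3$, with nonnegative coefficients, in $\Delta^{O(1)}$ independent indicators. Suppose all its partial derivatives of positive order have expectation $O(1)$. Then $|X-\mathbb EX|\le\ell^7(1+\sqrt{\mathbb EX})$, except with probability $\Delta^{-\omega(1)}$.

*Proof of Lemma 3.1.* For a large constant $b$, use Beck–Fiala to round the weights to multiples of $\Delta^{-b}$. This changes each mass by at most $\Delta^{-b/2}$. Among the options of positive weight, each test now has support of size $\Delta^{O(1)}$, and each option has $\Delta^{O(1)}$ conflicts.

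Sample each option independently with its weight, and let $X_o$ be its indicator. Keep the sampled options that have no sampled conflict. Then
$$\sum_of(o)X_o-\sum_{o,o'\text{ in conflict}}f(o)X_oX_{o'}\le f(\Omega')\le\sum_of(o)X_o.$$
The Kim–Vu inequality applies to both polynomials, and the LLL finishes the proof. ∎

**Remark A.1.** If all weights are at least $\Delta^{-2}$, the initial rounding is unnecessary. We can then simultaneously control any further polynomials satisfying the Kim–Vu hypothesis, provided that each option occurs in $\Delta^{O(1)}$ of them.

*Proof of Lemma 3.2.* Averaging a zero-sum vector over a uniformly random maximum pairing of its coordinates multiplies its expected squared norm by at most $2/3$. Hence some sequence of $O(\ell)$ pairings of the colors has a product of averaging maps within $\Delta^{-3}$ of the complete average.

For each pair $(a,b)$ of the current pairing, swap each maximal $(a,b)$-path independently with probability $1/2$. Fix a set $X$. The new number of its vertices missing $a$ has mean $t$ equal to the average of the old numbers for $a$ and $b$. Each path affects only its two ends. By the LLL, all these numbers can be kept within $\ell\sqrt t+\ell^2$ of their means.

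This error is at most $\kappa t+2\ell^2/\kappa$ for every $\kappa\in(0,1]$. Iterating over the $O(\ell)$ rounds with $\kappa=\ell^{-2}(1+t_X)^{-1/2}$ gives the bound. ∎

## Appendix B: The Reservoir (Proof of Lemma 4.2)

**Lemma B.1.** *Let $J$ be bipartite, and let $0\le g\le f$ be integer functions on its vertices. Suppose some $t\ge\max f^2$ satisfies $g(N_J(v))\le t\le f(N_J(v))$ for all $v$. Then $J$ has a subgraph with degrees between $g$ and $f$.*

*Proof.* For $v$ on one side, give each edge $vy$ weight $g(v)f(y)/f(N_J(v))\le1$. The total is $g(v)$ at $v$ and at most $f(y)$ at $y$. Thus $g(X)\le f(Y)+e_J(X,V(J)\setminus Y)$ whenever $X$ and $Y$ lie on opposite sides. This is Ore's criterion for a $(g,f)$-factor of a bipartite graph. ∎

**The random choices.** Split $V$ into two classes uniformly at random. Put each vertex in $Z^*$ with probability $\Delta^{-0.05}$. Independently, put each edge in at most one of $R_1$, $R$ and $H_0$. The probabilities are $r_1/\Delta$, $r/\Delta$ and, for edges between the two classes, $2h/\Delta$.

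Let $U_0=R_1\cup R\cup H_0$ and $f(v)=u-\deg_{U_0}(v)$. Let $J$ consist of the edges between the classes that are not in $U_0$. We require the degree bounds in (R2), the bound on $Z^*$ in (R1), and the statements about $R$ in (R4). We require at most $2.5\xi u\Delta$ external edges of $U_0$ at each near-clique. For a number $t_0$ independent of $v$, we also require
$$\deg_{H_0}(v)=h\pm h^{0.6},\qquad f(N_J(v))=t_0\pm\Delta^{0.85},\qquad|N_J(v)\cap Z^*|\ge\Delta^{0.95}/3,$$
$$\sum_{y\in N_{H_0}(v)}\deg_{R\cup R_1}(y)=h(r+r_1)\pm\Delta^{0.15},\qquad|N_{H_0}(v)\cap Z^*|\le2\Delta^{0.15}.$$
By Chernoff's bound, each requirement fails with probability $e^{-\Omega(\ell^5)}$.

Finally, we require the estimate on $e_J(X,X')$ in (R2), and, for all sets $Y,Y'$,
$$e_{R_1}\big(N(Y),V\setminus N(Y')\big)\le\frac{2r_1}\Delta\,e\big(N(Y),V\setminus N(Y')\big)+\Delta^{0.9}|Y\cup Y'|.\tag{9}$$
Both estimates are additive over components in $G^3$. As in [BL06], it suffices to impose them when $X\cup X'$, or $Y\cup Y'$, is connected in $G^3$. For a set of size $j$, the failure probability is $e^{-\Omega(\ell^5j)}$. There are $\Delta^{O(j)}$ such events near any vertex. The asymmetric Local Lemma therefore gives all the requirements at once.

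**Proof of (R3).** Sample $Y\subseteq Q'$ and $Y'\subseteq Q$ at rate $\ell/\Delta$. The expected sizes of $Q\triangle N(Y)$ and $Q'\triangle N(Y')$ are $O(\ell\,\partial(Q,Q')+\Delta^{-1/2}|Q\cup Q'|)$. Take expectations in (9), and use that $R_1$ has degrees at most $2r_1$.

**Proof of (R1) and (R4).** We have $h^{0.7}\le f\le3h^{0.7}$. Apply Lemma B.1 to $J$ with $g=f-\mathbf1_{Z^*}$. Let $H$ be the union of $H_0$ and the resulting subgraph, so that $H$ is bipartite.

In $H\cup R\cup R_1$, all degrees are $u$, except that vertices of $Z^*$ may have degree $u-1$. Add a maximal matching of unused edges among those vertices, and call the result $U$. This gives (R1). We added $O(h^{0.7})$ edges per vertex to $U_0$, so (R4) holds as well.

**Proof of (R5).** Let $d(v)=k-\deg_H(v)$ and $m=\lceil2r\rceil$. Add pendant edges to $U'-H$ until each $v\in V$ has degree $d(v)$. For each $v$ with $\deg_{U'}(v)<k$, mark one of its new leaves. By Vizing's theorem, this graph is $m$-edge-colorable.

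Apply Lemma 3.2 to the sets $N_{H_0}(v)$, and to the sets of marked leaves attached to them. For a color $i$, let $X_i\subseteq V$ be the set of vertices missing $i$. Let $Y_i\subseteq V$ be the set of vertices whose marked pendant edge has color $i$.

The sums $d(N_{H_0}(v))$ agree up to $O(\Delta^{0.15})$ over all $v$. Hence so do the numbers $|N_{H_0}(v)\cap X_i|$. Also
$$|N_{H_0}(v)\cap Y_i|\ge\frac{\zeta h}{3m}-\ell^7\sqrt h\ge\Delta^{0.18}.$$

For $i=1,\dots,m$ in turn, apply Lemma B.1 to the unused edges of $H_0$, with $g=\mathbf1_{X_i}$ and $f=\mathbf1_{X_i\cup Y_i}$. At most $m$ edges have been used at any vertex, so its hypothesis holds. We obtain a matching within $X_i\cup Y_i$ that covers $X_i$. Give this matching color $i$.

After the pendant edges are deleted, the coloring is proper. Each $v$ now has at least $m-d(v)$ colored edges of $H$. The rest of $H$ is bipartite with maximum degree at most $k-m$, and König's theorem colors it with the remaining $k-m$ colors. ∎
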